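\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\def\C{{\mathbb C}}
\def\ad{{\rm ad}}
\def\cO{{\cal O}}
\def\cM{{\cal M}}
\def\cS{{\cal S}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\g{{\mathfrak g}}
\def\h{{\mathfrak h}}
\newcommand{\liesl}{{\mathfrak{sl}}}
\newtheorem{The}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Rem}{Remark}

\begin{document}
\title{Master symmetries in the $\cO$-scheme\\ without the centraliser condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang's $\cO$-scheme attaches a vector field $\tau$ to a homogeneous evolutionary system $u_t=K$. It is known to be a master symmetry if $[[\tau,K],K]=0$ and a certain centraliser is abelian. We first replace the second hypothesis, in an arbitrary Lie algebra, by a condition on the module that $K$ generates under the Witt algebra. This is a finite test for polynomial systems with nonnegative weights, whatever their linear part. It also yields a hierarchy of master symmetries and of time dependent symmetries. We then prove that $[[\tau,K],K]=0$ alone is sufficient for every analytic scalar equation, and for every analytic system of order at least two whose separant has distinct nonzero eigenvalues depending only on $u$. Finally, we show that for systems with identity separant no fixed number of commutation relations in the hierarchy is sufficient.
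\end{abstract}

\section{Introduction}

A master symmetry produces the commuting symmetries of an integrable equation by repeated Lie brackets. The notion is due to Fokas and Fuchssteiner \cite{FF81}, and its general theory is developed in \cite{Fu83,Do93}. For the Burgers equation $u_t=K=u_{xx}+uu_x$ one can take
$$\tau=\tfrac14[x^2u_x+2xu,\,K]=xK+\tfrac32u_x+\tfrac12u^2 .$$
The same formula makes sense for any homogeneous system. If $[xu_x+\alpha u,K]=\kappa K$ with $\kappa>1$, put
\begin{equation}\label{tau}
\tau=\frac1{2\kappa}[x^2u_x+2x\alpha u,\,K],\qquad a_0=u_x,\qquad a_{j+1}=[\tau,a_j].
\end{equation}
The first nontrivial requirement for the $a_j$ to commute is
\begin{equation}\tag{I}\label{I}
[[\tau,K],K]=0 .
\end{equation}

This construction was found by Sanders and Wang \cite{SW01} and by Finkel and Fokas \cite{FF02}. The latter point out that it guarantees one higher symmetry, and that the existence of further ones does not follow from their definition. Wang \cite{W} explained the construction through $\liesl(2,\C)$ modules in the category $\cO$. Theorem 2 of \cite{W} states that all $a_j$ commute if \eqref{I} holds together with the following centraliser condition:
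\begin{itemize}
\item[(II)] in some Lie subalgebra containing all $a_j$, any two fields that commute with both $u_x$ and $K$ commute with each other.
\end{itemize}
Further applications of the scheme are given in \cite{Se24}.

Condition (II) concerns symmetries of all orders. For polynomial equations it is usually obtained by showing that a symmetry is determined by its linear part, see \cite{SW98} and, for two-component systems, \cite{MNW26}. This requires an expansion at an equilibrium with a suitable linear term. A different approach, based on leading coefficients and weights, is due to Sergyeyev \cite{S99,S00}. It gives sufficient conditions for commutativity and for the existence of hierarchies when the separant has distinct nonzero eigenvalues. For quantum spin chains, Hokkyo \cite{Ho25} recently proved that the analogue of \eqref{I} is sufficient by itself. That proof uses the Hermiticity of the Hamiltonian, which is not available here.

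In this paper we study how much of (II) is needed, and prove three results.
\begin{itemize}
\item In any Lie algebra, (II) can be replaced by a condition (S) on the Witt module generated by $K$ (Theorem \ref{thm1}). For polynomial systems with nonnegative weights (S) consists of finitely many identities. For several classes with an arbitrary leading matrix it holds automatically.
\item For scalar equations with arbitrary analytic nonlinearity, (II) can be deleted. The same is true for systems of order at least two whose separant has distinct nonzero eigenvalues depending only on $u$ (Theorem \ref{thm2}). For all these equations \eqref{I} is necessary and sufficient, with no restriction on $\alpha$ or on the symmetries of low order.
\item In general (II) cannot be deleted, even if any fixed number of the relations $[a_{j-1},a_j]=0$ is assumed (Theorem \ref{thm3}).
\end{itemize}

Section \ref{sec2} describes the Witt module, and section \ref{sec3} fixes the notation for evolutionary systems. The two positive results are proved in section \ref{sec4}. Section \ref{sec5} contains applications and the counterexamples. We close with some open questions.

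\section{The Witt module of a highest weight vector}\label{sec2}

Let $\h$ be a complex Lie algebra with elements $L_j$, $j\geq-1$, satisfying
\begin{equation}\label{witt}
[L_i,L_j]=(j-i)L_{i+j}.
\end{equation}
Then $e=-L_{-1}$, $h=-2L_0$ and $f=L_1$ satisfy the relations of $\liesl(2,\C)$. We write $\partial=\ad_{L_{-1}}$, and say that $P$ has weight $\nu$ if $[L_0,P]=-\nu P$.

Fix a nonzero $K\in\h$ of weight $\kappa>1$ with $\partial K=0$, and define
$$K_j=\frac{[K,L_j]}{\kappa(j+1)},\quad j\geq0,\qquad\qquad \tau=K_1 .$$
Thus $K_0=K$, $\partial L_j=(j+1)L_{j-1}$ and $\partial K_j=jK_{j-1}$. It is convenient to rescale the sequence $a_j=\ad_\tau^je$ by setting
\begin{equation}\label{bj}
\nu_j=1+j(\kappa-1),\qquad b_0=e,\qquad b_{j+1}=\nu_j^{-1}[\tau,b_j].
\end{equation}
Then $b_1=K$, and $b_j$ has weight $\nu_j>0$.

Let $\cM_l$ be the span of the elements $\ad_{L_{i_1}}\cdots\ad_{L_{i_k}}K$ with positive indices adding up to $l$. It is finite dimensional and has weight $\kappa-l$. We have $\cM_0=\C K$, $\cM_1=\C\tau$ and, by \eqref{witt}, $[L_i,\cM_l]\subset\cM_{l+i}$, where $\cM_{-1}=0$. For $l\geq2$ put
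$$
\cS_l=\begin{cases}\{v\in\cM_l:\ \partial v=0\},& l\neq\kappa+1,\\
\{v\in\cM_l:\ \partial^2v=0\},& l=\kappa+1.\end{cases}
$$
These spaces control the failure of the $K_j$ to span a module of tensor densities.

\begin{Lem}\label{lem1}
Let $i,j\geq1$ and $m=i+j$. Then
$$R_{ij}=[L_i,K_j]-\big(j-\kappa(i+1)\big)K_m$$
belongs to ${\cal N}_m=\cS_m+\sum_{l=2}^{m-1}[L_{m-l},\cS_l]$.
\end{Lem}

\begin{proof}
The Leibniz rule gives
$$\partial^m[L_i,K_j]=m!\,(i+1)[L_0,K]+m!\,j\,[L_{-1},K_1]=m!\,\big(j-\kappa(i+1)\big)K,$$
so $\partial^mR_{ij}=0$. Since $\partial$ is injective on $\cM_1$, we also have $\partial^{m-1}R_{ij}=0$. It therefore suffices to prove, for $0\leq d\leq m-2$, that every $P\in\cM_m$ with $\partial^{d+1}P=0$ lies in ${\cal N}_m$.

This is clear for $d=0$. Let $d\geq1$, $l=m-d$ and $v=\partial^dP\in\cS_l$. If $l\neq\kappa$, we use
$$\partial^d[L_d,v]=(d+1)!\,(l-\kappa)\,v .$$
If $l=\kappa$, then $v'=\partial^{d-1}P$ lies in $\cS_{\kappa+1}$, and we use
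$$\partial^d[L_{d-1},v']=d\cdot d!\,[L_0,v]+d!\,[L_{-1},v']=d!\,v .$$
In either case we can subtract from $P$ an element of ${\cal N}_m$ so that the difference is annihilated by $\partial^d$. Induction on $d$ finishes the proof.
\end{proof}

\section{Master symmetries of homogeneous systems}\label{sec3}

Let $u=(u^1,\dots,u^N)$, let $u_k$ be its $k$th $x$-derivative, and let $D$ be the total $x$-derivative. All functions are complex analytic in $x$ and finitely many $u_k$ on a connected domain. We shrink the domain when necessary, which does not affect analytic identities. Thus we may divide by nonzero functions, and $\ker D=\C$. If an $x$-independent function $\phi$ is not constant and has order $k\geq0$, then $D\phi$ has order $k+1$.

We identify an evolutionary vector field with its characteristic $P$. Its action on functions is $P(\phi)=\phi_*(P)$, where $\phi_*=\sum_k\frac{\partial\phi}{\partial u_k}D^k$. The bracket is $[P,Q]=Q_*(P)-P_*(Q)$, and it satisfies
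\begin{equation}\label{frechet}
[P,Q]_*=P(Q_*)-Q(P_*)+Q_*P_*-P_*Q_* ,
\end{equation}
where $P(Q_*)$ means that $P$ acts on the coefficients of $Q_*$.

For a constant diagonal matrix $\alpha$ the fields
\begin{equation}\label{Lj}
L_j=-\big(x^{j+1}u_x+(j+1)x^j\alpha u\big)
\end{equation}
satisfy \eqref{witt}. Here $e=u_x$, and $\partial$ is the partial derivative with respect to $x$. We call the system $u_t=K$ homogeneous if $K\neq0$ is independent of $x$ and $t$ and has weight $\kappa>1$. The field $\tau$ of section \ref{sec2} is then the one in \eqref{tau}. As in \cite{W}, it is called a master symmetry if all $a_j$, equivalently all $b_j$, commute.

If $P$ does not depend on $t$ and $\ad_K^rP=0$ for some $r$, then $\exp(-t\,\ad_K)P$ is a symmetry polynomial in $t$ \cite{Fu83}.

\section{Commutativity of the hierarchy}\label{sec4}

\subsection{A criterion in an arbitrary Lie algebra}

Polynomial time dependent symmetries forming graded Lie algebras are familiar for particular equations \cite{CLL83,Fu83}. Here we construct such symmetries first, and read off the hierarchy from their leading coefficients.

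\begin{The}\label{thm1}
In the setting of section \ref{sec2}, assume \eqref{I} and
\begin{equation}\tag{S}\label{S}
\ad_K^{\,l-1}\cS_l=0\qquad\mbox{for all } l\geq2 .
\end{equation}
Then all $b_j$ commute. For every $i\geq1$ we have $\ad_K^{i+2}L_i=0$ and
$$\exp(-t\,\ad_K)L_i=-(\kappa t)^{i+1}b_{i+1}-(i+1)(\kappa t)^iT_i+\mbox{lower powers of }t,$$
where the elements $T_i$ satisfy $T_1=\tau$ and
$$[T_i,b_j]=\nu_jb_{i+j},\qquad i\geq1,\ j\geq0 .$$
\end{The}

\begin{proof}
Put $s=\kappa t$ and $\hat P=\exp(-t\,\ad_K)P\in\h[[s]]$, and let $\deg P$ be the degree of $\hat P$ in $s$. The map $P\mapsto\hat P$ preserves brackets and commutes with $\partial$. Moreover, $d\hat L_i/ds=-(i+1)\hat K_i$.

We prove by induction that $\deg K_m\leq m$. For $m=0$ this is trivial, and for $m=1$ it is \eqref{I}. Set $\beta_0=K$. Once the bound is known for an index $i\geq1$, we can write
\begin{equation}\label{exp}
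\hat K_i=\beta_is^i+iT_is^{i-1}+\cdots,\qquad \hat L_i=-\beta_is^{i+1}-(i+1)T_is^i+\cdots ,
\end{equation}
where the dots stand for lower powers of $s$. In particular $T_1=\tau$.

Let $m\geq2$, assume the bound for smaller indices, and take $i,j\geq1$ with $i+j=m$. By \eqref{S}, elements of $\cS_l$ have degree at most $l-2$. Since $\deg L_{m-l}\leq m-l+1$ for $2\leq l<m$, Lemma \ref{lem1} gives $\deg R_{ij}\leq m-1$. Now consider
\begin{equation}\label{key}
[\hat L_i,\hat K_j]=\big(j-\kappa(i+1)\big)\hat K_m+\hat R_{ij}.
\end{equation}
For $j=1$ the numerical factor is $1-\kappa m\neq0$, so $\deg K_m\leq m+1$. Let $\Omega$ be the coefficient of $s^{m+1}$ in $\hat K_m$. Then
$$-[\beta_i,\beta_j]=\big(j-\kappa(i+1)\big)\Omega .$$
Adding the same relation with $i$ and $j$ interchanged, we get $(m-\kappa(m+2))\Omega=0$. Hence $\Omega=0$. This completes the induction and shows that $[\beta_i,\beta_j]=0$ for all $i,j\geq1$.

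Next put $X=[T_i,\beta_j]$ and $Y=[T_j,\beta_i]$. The coefficient of $s^m$ in \eqref{key}, and in the relation with $i,j$ interchanged, gives
$$jY-(i+1)X=\big(j-\kappa(i+1)\big)\beta_m,\qquad iX-(j+1)Y=\big(i-\kappa(j+1)\big)\beta_m .$$
This linear system has determinant $m+1$, and its solution is $X=\nu_{j+1}\beta_m$, $Y=\nu_{i+1}\beta_m$. The equation $\kappa\,d\hat K_i/ds=[\hat K_i,K]$ gives in addition $[\beta_i,\beta_0]=0$ and $[T_i,\beta_0]=\nu_1\beta_i$. Therefore
$$[T_i,\beta_j]=\nu_{j+1}\beta_{i+j},\qquad i\geq1,\ j\geq0 .$$
Taking $i=1$ and comparing with \eqref{bj}, we find $\beta_j=b_{j+1}$. Finally, $\partial\hat K_i=i\hat K_{i-1}$ gives $\partial\beta_i=0$ and $\partial T_i=\beta_{i-1}$. These are the remaining relations $[b_{i+1},b_0]=0$ and $[T_i,b_0]=b_i$.
\end{proof}

\begin{Rem}\label{rem1}
Suppose that $K$ is polynomial and that the entries $\alpha^i$ of $\alpha$ are nonnegative. A nonzero $x$-independent polynomial field has weight at least $-\max_i\alpha^i$. Hence $\cS_l=0$ for $l>\kappa+\max(1,\alpha^1,\dots,\alpha^N)$, and \eqref{S} is a finite set of identities.
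\end{Rem}

\begin{Rem}\label{rem2}
The element $w$ of \cite{W} is $-\frac13L_2$, and $\ad_f^jw=-\frac{j!}3L_{j+2}$. Theorem 3 of \cite{W} obtains time dependent symmetries from these elements under \eqref{I}, {\rm(II)} and the relation $\ad_Kw=\frac1{2-4\kappa}\ad_f^2K$. That relation says $R_{11}=0$. As $\cS_2=\C R_{11}$, condition \eqref{S} for $l=2$ asks only that $[K,R_{11}]=0$.
\end{Rem}

\subsection{Scalar equations and systems with simple spectrum}

\begin{The}\label{thm2}
Let $u_t=K$ be a homogeneous system of order $n\geq2$ with separant $A=\partial K/\partial u_n$. Suppose that either $N=1$, or $A$ has $N$ distinct nonzero eigenvalues which depend only on $u$. Then $\tau$ is a master symmetry if and only if $[[\tau,K],K]=0$. In that case $\kappa=n$, and $a_j$ has order exactly $j(n-1)+1$.
\end{The}

Necessity is obvious, so we assume \eqref{I} for the rest of this section. Let $\g$ be the Lie algebra generated by $e$, $f$ and $K$. It is the sum of its weight spaces. Condition \eqref{I} means $\ad_K^3f=0$, so $\ad_K$ is locally nilpotent on $\g$. We denote the eigenvalues of $A$ by $\lambda_a$ and its spectral projectors by $\pi_a$.

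The proof needs four lemmas. The first two adapt the standard calculus of leading coefficients \cite{MSS91,S99} to $\g$. The other two deal with fields of low order and high weight, which that calculus does not detect.

\begin{Lem}\label{lem2}
Let $P,Q\in\g$ have orders at most $m$ and $k$, where $m,k\geq1$. Then $\partial P/\partial u_m=\sum_a\sigma^a_m(P)\pi_a$ for some scalar functions $\sigma_m^a(P)$, and $[P,Q]$ has order at most $m+k-1$. With $p=\sigma_m^a(P)$ and $q=\sigma_k^a(Q)$,
\begin{equation}\label{symb}
\sigma^a_{m+k-1}([P,Q])=kq\,Dp-mp\,Dq+\delta_{m1}P(q)-\delta_{k1}Q(p).
\end{equation}
\end{Lem}

\begin{proof}
By \eqref{frechet}, the coefficient of $D^{m+rn}$ in $(\ad_K^rP)_*$ is $(-\ad_A)^r(\partial P/\partial u_m)$. It vanishes for large $r$. Since $A$ has simple spectrum, $\partial P/\partial u_m$ commutes with $A$ and is a combination of the $\pi_a$. The same holds for $Q$, so the coefficient of $D^{m+k}$ in \eqref{frechet} is zero.

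Multiply the next coefficient by $\pi_a$ and take the trace. The matrix commutators drop out, and ${\rm tr}(\pi_a\,\delta\pi_b)=0$ for any derivation $\delta$. This gives \eqref{symb}.
\end{proof}

Define the derivation $\cE\phi=\phi_*(xu_x+\alpha u)-xD\phi$. It satisfies $[\cE,D]=D$. If $Q\in\g$ has weight $\nu$ and order at most $k$, then \eqref{symb} with $P=-L_0$ gives
\begin{equation}\label{euler}
\cE\sigma_k^a(Q)=(\nu-k)\,\sigma_k^a(Q).
\end{equation}

\begin{Lem}\label{lem3}
We have $\kappa=n$, and there are functions $y_a$ and nonzero constants $\Lambda_a$ such that
$$\partial y_a=1,\qquad \cE y_a=-y_a,\qquad \lambda_a=\Lambda_a\rho_a^{-n},\quad\mbox{where }\rho_a=Dy_a .$$
If $Q\in\g$ has weight $\nu$ and order at most $k$, where $k\geq2$, then
\begin{equation}\label{lead}
\sigma_k^a(Q)=\gamma_a\,y_a^{k-\nu}\rho_a^{-k},\qquad\gamma_a\in\C,
\end{equation}
with $\gamma_a=0$ when $k<\nu$. If the $\lambda_a$ depend only on $u$, then $y_a=x$, $\lambda_a=\Lambda_a$, and the last statement also holds for $k=1$.
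\end{Lem}

\begin{proof}
We omit the index $a$. The field $\tau$ has order at most $n$, and $\partial\tau=K$. So $\sigma_n(\tau)=y\lambda$ with $\partial y=1$. By \eqref{euler}, $\cE\lambda=(\kappa-n)\lambda$ and $\cE y=-y$, whence $\cE\rho=0$. Also $\rho=1+D(y-x)\neq0$, because $y-x$ is independent of $x$.

For $k\geq2$ write $\sigma_k(Q)=\lambda^{k/n}g$. By \eqref{symb}, passing from $Q$ to $[K,Q]$ replaces $k$ by $k+n-1$ and $g$ by $-n\lambda^{1/n}Dg$. For $Q=\tau$, condition \eqref{I} gives $(\lambda^{1/n}D)^2y=0$. Thus $\lambda^{1/n}\rho$ is a nonzero constant. It follows that $\cE\lambda=0$, so $\kappa=n$ and all weights in $\g$ are integers.

For general $Q$, local nilpotency gives $(\rho^{-1}D)^rg=0$ for some $r$. So $g$ is a polynomial in $y$ with constant coefficients, and \eqref{euler} yields \eqref{lead}.

If $\lambda$ depends only on $u$, then $D(y-x)$ has order zero. Hence $y-x$ is constant, and it vanishes because $\cE y=-y$. Now $Q(\lambda)=0$, so the previous argument applies to $k=1$ as well.
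\end{proof}

Let $U$ be the span of the $x$-independent elements of $\g$ that have some weight $\nu\geq n+2$ and order less than $\nu$. By Lemma \ref{lem3} they have order at most one, and order zero if the $\lambda_a$ are constant.

\begin{Lem}\label{lem4}
If the $\lambda_a$ are constant, then every element of $\g$ of positive weight commutes with $U$.
\end{Lem}

\begin{proof}
Let $c=c(u)\in U$ have weight $\nu$. Direct computation gives
\begin{equation}\label{fc}
[f,g(x)c]=(x^2g'-2\nu xg)\,c ,
\end{equation}
so $x^kc\in\g$ for $0\leq k\leq2\nu$. For any scalar function $\psi$, the Leibniz rule gives
\begin{equation}\label{Kc}
[K,\psi c]=K(\psi)\,c+\sum_{j=0}^nD^j(\psi)\,C_jc .
\end{equation}
Here the fields $C_jc$ are independent of $x$ and $\psi$, have order at most $n$, and $C_nc=-Ac$.

We claim that $C_jc$ lies in $U$ and has weight $\nu+n-j$. Suppose that this holds for all $i<j$. Then $x^{j-i}C_ic\in\g$ for these $i$. Formula \eqref{Kc} with $\psi=x^j$ shows that $C_jc$ lies in $\g$ and has the stated weight. This weight is at least $n+2$ and exceeds the order, which proves the claim.

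In particular $A$ acts on $U$ and preserves weights. So $U$ is the direct sum of the graded subspaces $U_a=\{c\in U:Ac=\Lambda_ac\}$. If $c,c'\in U_a$ are nonzero, then $c'=\phi(u)c$, because $\Lambda_a$ is a simple eigenvalue. Compute $[K,g(x)c']$ in two ways from \eqref{Kc} and compare the coefficients of $g^{(n-1)}$:
$$C_{n-1}c'=\phi\,C_{n-1}c-n\Lambda_a(D\phi)\,c .$$
Thus $D\phi$ has order zero and $\phi$ is constant. Hence $\dim U_a\leq1$. For each nonzero $U_a$ choose a basis vector $c_a$, and let $\mu_a$ be its weight.

The space $\bigoplus_a\C[x]c_a$ is stable under $\ad_e$, $\ad_f$ and $\ad_K$. On it $\ad_f$ is the diagonal operator $\Phi$ with entries $\Phi_a=x^2\partial-2\mu_ax$. The operator $\ad_K$ is a matrix $\cK$ with entries $k_{ab}\partial^{\,n+\mu_b-\mu_a}$. Here $k_{aa}=-\Lambda_a$, and for $a\neq b$ the constant $k_{ab}$ vanishes unless $\mu_a>\mu_b$.

The matrix $(k_{ab})$ is diagonalised by a unipotent matrix $(\gamma_{ab})$ of the same triangular shape. Put $G_{ab}=\gamma_{ab}\partial^{\,\mu_b-\mu_a}$. In the ring of formal pseudodifferential operators,
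$$G^{-1}\cK G={\rm diag}(-\Lambda_a\partial^n).$$
By \eqref{I}, the triple commutator of this operator with $G^{-1}\Phi G$ vanishes. Each commutator multiplies the leading coefficient of an off-diagonal entry by $\Lambda_b-\Lambda_a\neq0$. So $G^{-1}\Phi G$ is diagonal, and by triangularity it equals $\Phi$.

If $\gamma_{ab}\neq0$ with $d=\mu_a-\mu_b>0$, the equation $\Phi G=G\Phi$ requires $\partial^d\Phi_a=\Phi_b\partial^d$. However,
$$\partial^d\Phi_a-\Phi_b\partial^d=-d(\mu_a+\mu_b+1)\,\partial^{d-1}\neq0 .$$
Therefore $G=1$ and $\cK$ is diagonal. Each $\C[x]c_a$ is then a $\g$-module with weights at most $\mu_a$, and the lemma follows.
\end{proof}

\begin{Lem}\label{lem5}
For $N=1$ the conclusion of Lemma \ref{lem4} holds for any separant.
\end{Lem}

\begin{proof}
We may assume $U\neq0$. We shall make the separant constant by a contact transformation.

Recall that a field $Q$ of order at most one defines the contact vector field $\tilde Q\phi=Q(\phi)-Q_{u_1}D\phi$. The map $Q\mapsto\tilde Q$ preserves brackets and sends $-L_0$ to $\cE$. Also $[Q,\psi P]=\tilde Q(\psi)P+\psi[Q,P]$.

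For such a $Q\in\g$, formula \eqref{symb} reads $\sigma_n([K,Q])=n\lambda\rho^{-1}D(\tilde Qy)$. If $Q$ has weight $\nu\geq2$, this vanishes by Lemma \ref{lem3}. Then $\tilde Qy$ is a constant, while $\cE\tilde Qy=(\nu-1)\tilde Qy$. Thus $\tilde Qy=0$, that is,
\begin{equation}\label{Qy}
y_*(Q)=\rho\,Q_{u_1}.
\end{equation}
Note that $y$ has order at most $n-1$, since $\rho$ has order at most $n$.

For $c\in U$ we have $c_{u_1}=\rho^{-1}y_*(c)$ and $c_u=(Dc-u_2c_{u_1})/u_1$. Substituting these in
$$[K,c]=c_uK+c_{u_1}DK-K_*(c),$$
we see that $\ad_K$ acts on $U$ as a fixed linear differential operator in $D$ of order exactly $n$. Its kernel in $U$ therefore has dimension at most $n$. Since $\ad_K$ maps $U$ to itself, raises weights and is locally nilpotent, the weights of $U$ are bounded.

Take $c\neq0$ in $U$ of maximal weight $\nu\geq4$, and put $c_k=\ad_f^kc$. These fields have order at most one, with $\partial c_1=-2\nu c$ and $\partial c_2=(2-4\nu)c_1$. The field $[c,c_1]$ lies in $U$ and has weight $2\nu-1>\nu$, so it vanishes. Applying $\ad_f$ gives $[c,c_2]=0$. Then $[c_1,c_2]$ lies in $U$ and has weight $2\nu-3>\nu$, so it vanishes too.

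The function $X=-c_1/(2\nu c)$ satisfies $\partial X=1$ and $\tilde cX=0$. It is thus a nonconstant first integral of $\tilde c$, which is the Reeb field of the contact form $(du-u_1dx)/c$. By Darboux's theorem this form is $dV-W\,dX$ in suitable local coordinates $X,V,W$. The resulting contact transformation sends a characteristic $P$ to $P/c$. It preserves brackets and, for each $k\geq1$, the property of having order at most $k$. We rename the new coordinates $x,u,u_1$, so that $c=1$ and $c_1=-2\nu x$.

We now find $e,h,f$ in these coordinates. The relations $[e,1]=0$ and $[e,x]=-1$ give $e=u_1+\phi(x)$. Adding a function of $x$ to $u$, we get $e=u_1$. The weights of $1$, $x$ and $e$ then give $h=2(xu_1-\nu u)+{\rm const}$, and a shift of $u$ removes the constant. From $[e,f]=h$ and $[f,1]=-2\nu x$ we obtain
$$f=-(x^2u_1-2\nu xu)+f_0(u_1).$$
The relation $[c_1,c_2]=0$ says $f_0''=0$. But $f_0$ has weight $-1$, whereas $1$ and $u_1$ have weights $\nu$ and $1$. Hence $f_0=0$.

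The transformed equation is therefore homogeneous with $\alpha=-\nu$ and satisfies \eqref{I}. By \eqref{fc}, its algebra $\g$ contains $1,x,\dots,x^{n-1}$, all of weight greater than $2$. Let $y$ now be the function attached to this equation by Lemma \ref{lem3}. By \eqref{Qy}, the operator $y_*$ annihilates these $n$ functions. Its order is at most $n-1$, so $y_*=0$ and the new separant is constant. The transformation preserves weights and the space $U$, so Lemma \ref{lem4} completes the proof.
\end{proof}

The proof of the theorem begins like the induction in Dorfman's $\tau$-scheme \cite{Do93}. We close the induction by using a second field $T$ together with $\tau$. This step is suggested by Grozman's theorem that invariant bilinear differential operators have order at most three \cite{Gr80}, although we do not use that theorem.

\begin{proof}[Proof of Theorem \ref{thm2}]
By Lemmas \ref{lem3}--\ref{lem5}, every $b_j$ commutes with $U$. Since $\sigma_n^a(\tau)=\Lambda_ay_a\rho_a^{-n}$, Lemma \ref{lem2} shows inductively that $b_j$ has order at most $\nu_j$ and
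$$\sigma^a_{\nu_j}(b_j)=\Lambda_a^j\rho_a^{-\nu_j}.$$
This proves the statement about orders.

We have $\partial b_2=\kappa^{-1}[K,K]=0$. Put $T=[b_2,f]/(2\nu_2)$. It has order at most $\nu_2$ and weight $\nu_2-1$, and $\partial T=b_2$. So \eqref{lead} gives $\sigma^a_{\nu_2}(T)=\Lambda_a^2y_a\rho_a^{-\nu_2}$. For $j\geq1$ consider
$$\phi_j=[T,b_j]-\nu_jb_{j+2}.$$
Its weight is $\nu_{j+2}\geq3n-2\geq n+2$, and by \eqref{symb} its order is less than $\nu_{j+2}$. Moreover,
$$\partial\phi_j=[b_2,b_j]+[T,[b_j,b_0]]-\nu_j[b_{j+2},b_0].$$
Hence $\phi_j\in U$ as soon as $[b_i,b_k]=0$ for $i+k\leq j+2$.

We now show by induction on $m$ that all $\omega_i=[b_i,b_{m-i}]$ vanish. Applying $\ad_\tau$ to $[b_i,b_{m-1-i}]=0$ gives
\begin{equation}\label{om}
\nu_i\,\omega_{i+1}+\nu_{m-1-i}\,\omega_i=0,\qquad0\leq i<m .
\end{equation}
So it is enough to prove $\omega_1=0$. This is clear for $m=1,2$, and for $m=3$ it is \eqref{I}.

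For $m\geq4$ the fields $\phi_1$ and $\phi_{m-3}$ lie in $U$ by the induction hypothesis. Applying $\ad_T$ to $[b_1,b_{m-3}]=0$ therefore gives
$$\nu_1\omega_3+\nu_{m-3}\,\omega_1=0 .$$
On the other hand, \eqref{om} gives $\nu_1\nu_2\,\omega_3=\nu_{m-3}\nu_{m-2}\,\omega_1$. Together these imply $\nu_{m-3}(\nu_{m-2}+\nu_2)\,\omega_1=0$. All $\nu_j$ are positive, so $\omega_1=0$.
\end{proof}

\begin{Rem}
For scalar equations of order at most one, {\rm(II)} holds in the algebra of contact fields. Indeed, two fields $\phi(u,u_1)u_1$ and $\psi(u,u_1)u_1$ commute exactly when $d\phi\wedge d\psi=0$, and $K/u_1$ is not constant. Thus \eqref{I} is sufficient for scalar equations of every order.
\end{Rem}

\section{Examples and applications}\label{sec5}

\subsection{Systems with an arbitrary leading matrix}

Condition \eqref{S} can often be seen without computation. Introduce a function $g(x)$ and consider the variations
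$$\delta u=\xi u_x+\xi'\alpha u,\qquad \delta g=\xi g'-\kappa\xi'g,\qquad\xi=\xi(x).$$
Call an expression $a$ a density of weight $\nu$ if $\delta a=\xi Da+\nu\xi'a$. Homogeneous functions of $u$ are densities. So are products of densities, and derivatives of densities of weight zero. If $a$ is a density of weight $\nu$, then
$$\{g,a\}=g\,Da+\frac\nu\kappa\,g'a$$
is a density of weight $\nu-\kappa+1$, because the terms with $\xi''$ cancel.

Suppose that $K=K[1]$, where $K[g]$ is linear in $g$ and its $i$th component is a density of weight $\alpha^i$. Taking $\xi$ and $g$ to be powers of $x$, we get
$$[L_i,K[x^j]]=\big(j-\kappa(i+1)\big)K[x^{i+j}].$$
Thus $\cM_l=\C K[x^l]$ and $\partial^lK[x^l]=l!\,K\neq0$. So all $\cS_l$ vanish, and $\tau=K[x]$.

\begin{Cor}
Condition \eqref{I} alone implies all conclusions of Theorem \ref{thm1} for
\begin{enumerate}
\item[\rm(a)] homogeneous systems $u_t=A(u)u_x+B(u)$;
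\item[\rm(b)] systems $u_t=A(u)u_{xx}+\Gamma(u)(u_x,u_x)$, with $\Gamma(u)$ bilinear and $\alpha=0$;
\item[\rm(c)] systems $u_t=D\big(Au_x+Q(u,u)\big)$, with $A$ constant, $Q$ bilinear and $\alpha=1$.
\end{enumerate}
In each case the matrix $A$ may be singular or non-diagonalisable.
\end{Cor}

\begin{proof}
Take for $K[g]$, respectively,
$$A\{g,u\}+gB,\qquad A\{g,u_x\}+g\,\Gamma(u_x,u_x),\qquad D\big(A\{g,u\}+g\,Q(u,u)\big).\qedhere$$
\end{proof}

Since Theorem \ref{thm1} is algebraic, the same argument works in any Lie algebra of nonlocal fields whose nonlocal operators commute with $D$ and with multiplication by $x$. In this formal sense the Benjamin--Ono type equation treated in \cite{W} has the form (c). The Davey--Stewartson type system treated there is $K[1]$ for
$$K[g]=\begin{pmatrix}g\,u_xp-\frac14c^2g\,vv_y+\{g,\ v+\epsilon u_x+\epsilon cv_y\}\\[2pt]
D\big(g\,vp+\frac c2g\,v^2-\epsilon\{g,v\}\big)\end{pmatrix},\qquad p=D_y^{-1}u_x,$$
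where $u$ and $v$ have weights $0$ and $1$. For neither equation does (II) have to be examined.

\subsection{The Ibragimov--Shabat equation}

The equation
$$u_t=u_3+3u^2u_2+9uu_1^2+3u^4u_1$$
has $\alpha=\frac12$ and $\kappa=3$, and it satisfies \eqref{I} \cite{SW01,FF02}. Its symmetries are known \cite{SS02}. We use it to illustrate \eqref{S} when $\cS_2\neq0$.

For $j\geq1$ we have $[L_j,P]=-\delta_jP$ at $x=0$, where on functions of order at most three
$$\delta_1=u\,\partial_{u_1}+4u_1\partial_{u_2}+9u_2\partial_{u_3},\qquad\delta_2=3u\,\partial_{u_2}+15u_1\partial_{u_3}.$$
Here $\delta_1^2K=36u_1+30u^3$ and $\delta_2K=15u_1+9u^3$. Since $R_{11}$ is independent of $x$,
$$R_{11}=-\tfrac16\delta_1^2K+\tfrac59\delta_2K=\tfrac73u_x .$$
So the relation required in Theorem 3 of \cite{W} fails, while $[K,\cS_2]=0$.

Counting weights gives $\cS_3\subset\C u$, $\cS_4\subset\C xu$ and $\cS_l=0$ for $l>4$. The linear parts of $K$ and of all $L_j$ are skew-adjoint operators, and hence so are those of all elements of $\cM_l$. Thus $\cS_3=\cS_4=0$, and Theorem \ref{thm1} applies.

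\subsection{A fully nonlinear equation}

Nonconstant separants do occur in Theorem \ref{thm2}. Take $\alpha=-\frac12$ and
$$u_t=\frac{u_x^4}{u^2u_{xx}} .$$
The contact transformation $y=x-u/u_x$, $v=1/u_x$, $v_y=-1/u$ preserves the form of $e$, $h$ and $f$, and turns this equation into $v_t=-v_{yy}$. Hence \eqref{I} holds. The new independent variable $y$ is the function of Lemma \ref{lem3}.

\subsection{Systems for which the scheme fails}

\begin{The}\label{thm3}
Let $r\geq2$ and $n\geq2r+2$. There is a linear system with constant coefficients,
$$u_t=u_n+A_{n-1}u_{n-1}+\cdots+A_0u,$$
homogeneous with $\kappa=n$ and positive integer weights $\alpha^i$, for which the fields \eqref{tau} satisfy
$$[a_{j-1},a_j]=0\quad\mbox{for }1\leq j\leq r,\qquad [a_r,a_{r+1}]\neq0 .$$
\end{The}

\begin{proof}
Let $\mathfrak p$ have the basis $B,M_1,\dots,M_{2r},Z$, with nonzero brackets
$$[M_i,M_{2r+1-i}]=(-1)^iZ,\qquad[B,M_j]=M_{j+1}\quad(j<2r).$$
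It is a Heisenberg algebra extended by a derivation. It is bigraded, with $B$, $M_j$ and $Z$ of bidegrees $(1,1)$, $(j,j-1)$ and $(2r+1,2r-1)$. Let $V$ be the quotient of its enveloping algebra by the components of first degree greater than $2r+1$. This is a finite dimensional left $\mathfrak p$-module on which $Z\neq0$. Its second degrees lie between $0$ and $2r+1$. The variable $u$ will take values in $V$.

Write $M=M_1$. We adjoin an operator $F$ with a prescribed commutator with $M$, as in an HNN extension \cite{LS97}. The enveloping algebra has a basis $M^kv$, where $v$ runs over the ordered monomials in the other basis elements of $\mathfrak p$. Put
$$F(M^kv)=2n\sum_{i+j=k-1}M^iBM^jv .$$
Then $F$ has bidegree $(0,1)$, descends to $V$, and satisfies $[F,M]=2nB$. Let $\alpha$ act in bidegree $(d,l)$ as the positive integer $n(2r+1-d)+l+1$. Then $[\alpha,F]=F$ and $[M_j,\alpha]=\nu_jM_j$, where $\nu_j=1+j(n-1)$.

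Linear fields satisfy $[{\cal P}u,{\cal Q}u]=[{\cal Q},{\cal P}]u$, so we work with operators. Set
$$\cK=D^n+M,\qquad\ell_0=x^2D+2x\alpha,\qquad\ell=\ell_0+F .$$
We have $[\cK,xD+\alpha]=n\cK$ and
$${\cal T}:=\frac1{2n}[\cK,\ell]=x\cK+\Big(\alpha+\frac{n-1}2\Big)D^{n-1}-B .$$
Define ${\cal A}_0=D$ and ${\cal A}_{j+1}=[{\cal A}_j,{\cal T}]$. Then
$$[D,{\cal T}]=D^n+M_1,\qquad[M_j,{\cal T}]=\nu_jM_jD^{n-1}+M_{j+1}\quad(j\leq r).$$
Hence, for $1\leq j\leq r+1$, the operator ${\cal A}_j-M_j$ is a polynomial in $D,M_1,\dots,M_{j-1}$. Among $D,M_1,\dots,M_{r+1}$, the only pair that does not commute is $M_r,M_{r+1}$. Therefore
$$[{\cal A}_{j-1},{\cal A}_j]=0\quad(j\leq r),\qquad[{\cal A}_r,{\cal A}_{r+1}]=(-1)^rZ\neq0 .$$

It remains to remove the term $F$ from $\ell$. Let $G=\sum_kG_kD^k$, where
$$G_0=1,\qquad G_k=FG_{k-1}\big(k(k-1+2\alpha)\big)^{-1}.$$
The matrix $G_k$ has bidegree $(0,k)$. So the sum is finite, $G^{-1}$ is also a differential operator, and $G$ commutes with $D$ and $xD+\alpha$. The identity
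$$[\ell_0,G_kD^k]=-G_k\,k(k-1+2\alpha)D^{k-1}$$
gives $\ell G=G\ell_0$.

Now take $K=G^{-1}\cK Gu=u_n+G^{-1}MGu$. It is homogeneous with $\kappa=n$, and its fields \eqref{tau} are $a_j=G^{-1}{\cal A}_jGu$. The coefficient of $D^k$ in $G^{-1}MG$ has bidegree $(1,k)$, so it vanishes for $k>2r+1$. Thus $K$ has the required form.
\end{proof}

These examples show that \eqref{S} cannot be omitted from Theorem \ref{thm1}, and that distinct eigenvalues cannot be replaced by diagonalisability in Theorem \ref{thm2}. They are polynomial, have nonzero linear terms and admit the symmetries $u_k$ for all $k$, yet they violate (II). So the extension of the linear-part argument to systems, mentioned in Remark 3 of \cite{W}, needs a further assumption on the linear terms.

\section{Discussion}

For homogeneous scalar equations, and for the systems of Theorem \ref{thm2}, the single identity $\ad_K^3f=0$ produces commuting symmetries of unbounded order. This justifies its use as a sufficient test for integrability in these classes, as proposed in \cite{FF02,W}. For other systems Theorem \ref{thm1} gives a sufficient test with no assumption on the leading matrix. Theorem \ref{thm3} shows that some hypothesis beyond \eqref{I} is then unavoidable.

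Two cases are left open. The first is that of systems whose separant has distinct nonzero eigenvalues depending on derivatives. Only the analogue of Lemma \ref{lem5} is missing there, since our proof of it uses contact geometry. The second is the extension of Theorem \ref{thm2} to a nonlocal element $f$, as needed for the Korteweg--de Vries and Sawada--Kotera hierarchies.

\end{document}
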